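\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Npq}{N_{p/q}}
\newcommand{\Vpq}{V_{p/q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\ndv}{\not\preccurlyeq}
\newcommand{\val}{\operatorname{val}}

\title{Addition alone defines the $p/q$-recognisable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p/q>1$ be a rational number that is not an integer, and let $\Npq$ be the set of the numbers with a finite expansion in base $p/q$. Marsault proved that the relations on $\Npq$ recognised by finite automata are those that are first-order definable from addition and a valuation $\Vpq$. We show that the valuation is not needed, and that addition may even be replaced by the partial order ``$y-x\in\Npq$''. Formulas with prefix $\exists^*\forall$ over this single relation suffice, and this prefix is optimal. We then consider all real bases whose finite expansions are closed under addition, and determine exactly those in which addition, or the partial order, defines every recognisable set. Finally, we show that the natural order makes the theory undecidable, and we prove Marsault's conjecture on the modulo-$n$ operator.
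\end{abstract}

\maketitle

\section{Introduction}

Let $p>q>1$ be coprime integers. Base $p/q$, due to Akiyama, Frougny and Sakarovitch \cite{AFS}, assigns a rational value to each word over $A_p=\{0,\dots,p-1\}$. These values form an additive monoid $\Npq$ that strictly contains $\N$. A subset of $(\Npq)^d$ is \emph{$p/q$-recognisable} if a finite automaton accepts exactly the $d$-tape words whose value lies in it.

For an integer base $b$, the B\"uchi--Bruy\`ere Theorem \cite{BHMV} identifies the recognisable sets with the sets definable in $\FO[\N,+,V_b]$, where $V_b(n)$ is the largest power of $b$ dividing $n$. Marsault established the analogue for rational bases. Set $\Vpq(0)=0$, and $\Vpq(x)=(p/q)^k$ if the representation of $x\ne0$ ends with exactly $k$ zeros.

\begin{thm}[Marsault \cite{Mar}]\label{t.mar}
The $p/q$-recognisable sets are the sets definable in $\FO[\Npq,+,\Vpq]$.
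\end{thm}

In an integer base, $V_b$ carries all the information about digits: without it, one is left with Presburger arithmetic. Our main result is that rational bases behave in the opposite way. Write $x\dv y$ if $y-x\in\Npq$. This partial order is the divisibility relation of the monoid $\Npq$.

\begin{thm}\label{t.main}
For $S\subseteq(\Npq)^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is $p/q$-recognisable.
\item[(b)] $S$ is definable in $\FO[\Npq,+]$.
\item[(c)] $S$ is definable in $\FO[\Npq,\dv]$.
\item[(d)] $S$ is definable in $\FO[\Npq,\dv]$ by a formula $\exists y_1\cdots\exists y_k\,\forall z\;\varphi$, where $\varphi$ is quantifier-free.
\end{enumerate}
\end{thm}

Thus both $\Vpq$ and addition can be recovered from the ordered set $(\Npq,\dv)$. The counterpart of this ordered set in an integer base is $(\N,\le)$, whose definable subsets are finite or cofinite.

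We also find the exact number of universal quantifiers that is needed. For a signature $\sigma$, let $u(\sigma)$ be the least $k$ such that every $p/q$-recognisable set is definable in $\FO[\Npq,\sigma]$ by a formula with prefix $\exists^*\forall^k$.

\begin{thm}\label{t.quant}
We have
\[
u(\dv)=1,\qquad u(+)=2,\qquad u(+,1)=1,\qquad u(+,1,\Vpq)=0 .
\]
The first and third values do not change if parameters are allowed. In Theorem~\ref{t.main}(d), the number of existential quantifiers cannot be bounded independently of $S$, even for $d=1$.
\end{thm}

The last equality says that, with the constant $1$, the existential fragment of Marsault's logic is as expressive as the whole logic. Haase and R\'o\.zycki \cite{HR} proved that this fails in every integer base, where the prefix $\exists^*\forall^*$ suffices.

It is natural to ask which bases behave in this way. Addition is a function on the set of values only when that set is closed under addition. For real bases and digits $0,\dots,c$, we answer the question over this whole range.

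\begin{thm}\label{t.all}
Let $\beta>1$ be a real number and let $c\ge1$ be an integer. Assume that the set $M$ of the finite sums $\sum_{i\ge0}a_i\beta^i$, with $a_i\in\{0,\dots,c\}$, is closed under addition. Then $\beta$ is algebraic, every set definable with parameters in $\FO[M,+]$ is recognisable in base $\beta$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\beta\notin\N$, and no other conjugate of $\beta$ has modulus $\beta$.
\item[(b)] Every recognisable set is definable with parameters in $\FO[M,+]$.
\item[(c)] Every recognisable set is definable in $\FO[M,+]$ with prefix $\exists^*\forall^*$.
\item[(d)] Every recognisable set is definable in $\FO[M,\dv]$.
\end{enumerate}
\end{thm}

For instance, these conditions hold for the positive root of $\beta+\beta^2=3$, and fail for $\sqrt{3/2}$.

The proofs rely on the numbers that can be written in only one way as a sum of powers of the base. In a rational base, these numbers are known from factorisation theory \cite{CGG} and from the study of partitions \cite{Zin}. The fact that the powers are the atoms of the monoid is in \cite{GG}. We use these numbers in two ways: to turn the runs of an automaton into the solutions of a linear system, and to recognise parallelograms in the order $\dv$. Coding a computation by linear equations between digit strings is an old idea, see Jones and Matiyasevich \cite{JM}. Starchak \cite{Sta} obtains existential definitions of the recognisable sets in an integer base with the help of the bitwise minimum. Here, unique factorisation replaces any such operation on digits.

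\medskip

Section~\ref{s.notable} returns to two relations studied in \cite{Mar}. The natural order $<$ is shown there not to be recognisable. We show that the theory of $(\Npq,+,<)$ is undecidable, whereas that of $(\Npq,+)$ is decidable by the automata constructions behind Theorem~\ref{t.mar}. We also prove the conjecture on the modulo-$n$ operator that closes \cite[Section~4]{Mar}.

\section{Preliminaries}

\subsection{Words, automata}
Words are written $a_{k-1}\cdots a_0$, with the most significant digit on the left. A $d$-tape word is a $d$-tuple of words of equal length. Automata are finite, deterministic and complete unless stated otherwise. They may read from left to right or from right to left; both kinds accept the same languages.

\subsection{First-order logic}
The logic $\FO[\Omega,\sigma]$ has domain $\Omega$, equality, and the symbols listed in $\sigma$. It has no other constants, unless we speak of \emph{parameters}. A prenex formula has prefix $\exists^*\forall^k$ if any number of existential quantifiers is followed by at most $k$ universal ones. The prefix $\exists^*\forall^*$ puts no bound on $k$.

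\begin{lem}\label{l.closure}
On an infinite domain, the relations definable with prefix $\exists^*\forall^k$ are closed under conjunction, disjunction and existential quantification.
\end{lem}
\begin{proof}
Rename the existential variables apart. For conjunction, share the universal variables. For disjunction, note that $(\forall\bar z\,\varphi)\vee(\forall\bar z\,\psi)$ is equivalent to
$\exists s\,\exists s'\,\forall\bar z\;\big((s=s'\wedge\varphi)\vee(s\ne s'\wedge\psi)\big)$.
\end{proof}

\subsection{Factorisations}
Let $\beta>1$ be real, and let $M=\N[\beta]$ be the additive monoid generated by $1,\beta,\beta^2,\dots$. Bounded subsets of $M$ are finite, and nonzero elements of $M$ are at least $1$. The \emph{value} of a word $a_{k-1}\cdots a_0$ is $\sum a_i\beta^i$.

We write $x\dv y$ if $y-x\in M$. Intervals $[x,y]$ refer to this order. Translation by $x$ is an order isomorphism from $[0,w]$ onto $[x,x+w]$. An \emph{atom} is a minimal nonzero element.

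A \emph{factorisation} of $w\in M$ is a polynomial $f=\sum f_iX^i\in\N[X]$ such that $f(\beta)=w$. We call $w$ \emph{rigid} if it has only one factorisation $f$. In that case every $x\dv w$ is rigid, and $[0,w]$ is isomorphic to the product of the chains $\{0,\dots,f_i\}$. Indeed, any factorisations of $x$ and of $w-x$ must add up to $f$.

For $K\ge1$, a number is \emph{$K$-sparse} if it is a sum, possibly empty, of powers of $\beta$ whose exponents differ pairwise by at least $K$.

\subsection{Rational base numeration systems}
Let $\beta=p/q$. In \cite{AFS,Mar}, a word over $A_p$ is evaluated by
\[
\val(a_{k-1}\cdots a_0)=\frac1q\sum_{i<k}a_i\beta^i .
\]
The image $\Npq$ of $\val$ contains $\N$ and is closed under addition, and two words with the same image differ only by leading zeros \cite{AFS,Mar}. Hence $x\mapsto qx$ is an isomorphism from $(\Npq,+,\dv)$ onto $(M,+,\dv)$. It preserves representations and recognisability. Except in Section~\ref{s.mod}, we work in $M$, which amounts to using the convention of \cite{FK}.

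The next lemma is essentially \cite[Lemma~3.2]{CGG}; see also \cite[Proposition~5.2]{Zin}. What matters for us is that condition (a) is a single instance of $\ndv$.

\begin{lem}\label{l.rigid}
Let $\beta=p/q$. For $w\in M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $p\ndv w$.
\item[(b)] $w$ has a factorisation $f$ with $f_0<p$, and $f_i<q$ for all $i\ge1$.
\item[(c)] $w$ is rigid.
\end{enumerate}
\end{lem}
\begin{proof}
Since $q\beta^{i+1}=p\beta^i$ and $p>q$, we have
\begin{equation}\label{eq.cascade}
p=q\beta\dv q\beta^2\dv q\beta^3\dv\cdots .
\end{equation}
Thus (a) implies (b). Since $p=q\beta$ is not rigid, (c) implies (a).

Assume (b), and let $g\ne f$ be another factorisation. By Gauss's lemma, $g-f=(qX-p)h$ for some nonzero $h\in\Z[X]$. For $i\ge1$, we have $qh_{i-1}-ph_i=g_i-f_i>-q$. Taking $i=1+\deg h$ shows that the leading coefficient of $h$ is positive. The same inequality shows that $h_i\ge1$ implies $h_{i-1}\ge1$. Hence $h_0\ge1$ and $g_0=f_0-ph_0<0$, a contradiction.
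\end{proof}

Since $q\ge2$, all $1$-sparse numbers are rigid. In particular, the atoms are exactly the powers of $\beta$.

\section{Characterisation of $p/q$-recognisable sets}

This section proves Theorem~\ref{t.main}. Lemmas~\ref{l.run} and~\ref{l.arrow} hold for every real $\beta>1$, and will be used again in Section~\ref{s.other}.

\subsection{Runs are solutions of a linear system}
Let $K\ge1$, and let $\mathcal A$ be a right-to-left $d$-tape automaton whose digits lie in $\N$. A \emph{leg} is a path of length $K$ in $\mathcal A$. For a leg $\pi$, let $(c_{\pi,1},\dots,c_{\pi,d})$ be the value of its label. Put $\varepsilon_s=1$ if $s$ is the initial state, and $\varepsilon_s=0$ otherwise.

We introduce an unknown $y_\pi$ for each leg, an unknown $z_s$ for each final state, and an unknown $Y$. We set $z_s=0$ if $s$ is not final. The system of $\mathcal A$ is the following.
\begin{align}
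\varepsilon_s+\beta^K\sum_{\pi\text{ ends in }s}y_\pi&=z_s+\sum_{\pi\text{ starts in }s}y_\pi&&\text{for each state }s,\label{eq.flow}\\
x_j&=\sum_\pi c_{\pi,j}\,y_\pi&&\text{for }1\le j\le d,\label{eq.input}\\
Y&=1+\beta^K\sum_\pi y_\pi .\label{eq.total}
\end{align}

\begin{lem}\label{l.run}
Let $\bar x\in M^d$.
\begin{enumerate}
\item[(a)] If $\bar x$ is the value of an accepted word whose length is a multiple of $K$, then the system has a solution in $M$ in which $Y$ and all the $y_\pi$ are $K$-sparse, and $\sum_sz_s$ is a power of $\beta$.
\item[(b)] If the system has a solution in $M$ in which $Y$ is rigid, then $\bar x$ is the value of an accepted word.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Cut the run into legs $\pi_0,\dots,\pi_{n-1}$, in reading order. Set
\begin{equation}\label{eq.code}
y_\pi=\sum_{i\,:\,\pi_i=\pi}\beta^{Ki}.
\end{equation}
Set $z_s=\beta^{Kn}$ for the last state $s$ of the run, and $z_s=0$ for the other states. Both sides of \eqref{eq.flow} are then the sum of the $\beta^{Ki}$ such that the run is in $s$ after $i$ legs. Equation \eqref{eq.input} holds, and $Y=\sum_{i\le n}\beta^{Ki}$.

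(b) Choose factorisations $\sum_iy_{\pi,i}X^i$ of $y_\pi$ and $\sum_iz_{s,i}X^i$ of $z_s$. The left-hand sides of \eqref{eq.flow} add up to $Y$, so each of them is rigid. Therefore \eqref{eq.flow} holds as an identity of polynomials. That is, for all $s$ and all $i\ge0$,
\[
z_{s,i}+\sum_{\pi\text{ starts in }s}y_{\pi,i}=
\begin{cases}
\varepsilon_s&\text{if }i=0,\\
0&\text{if }0<i<K,\\
\sum_{\pi\text{ ends in }s}y_{\pi,i-K}&\text{if }i\ge K.
\end{cases}
\]
By induction, all coefficients vanish when $K$ does not divide $i$.

At $i=0$, exactly one coefficient is nonzero, and it equals $1$. It belongs either to the unknown $z_s$ of the initial state, or to a leg $\pi_0$ that starts in the initial state. In the second case, the same reasoning applies at $i=K$ to the state where $\pi_0$ ends, and so on. Polynomials have finitely many terms, so at some $i=Kn$ the nonzero coefficient belongs to some $z_s$. This state $s$ is final, and all later coefficients vanish.

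Thus \eqref{eq.code} holds for an accepting run $\pi_0,\dots,\pi_{n-1}$. By \eqref{eq.input}, $\bar x$ is the value of its label.
\end{proof}

\begin{prop}\label{p.system}
Every $p/q$-recognisable subset of $M^d$ is defined by a formula
\[
\exists\bar y\,\exists Y\;\big(E(\bar x,\bar y,Y)\wedge p\ndv Y\big),
\]
where $E$ is a conjunction of linear equations with coefficients and constant terms in $\N$.
\end{prop}
\begin{proof}
Take $K=1$, multiply \eqref{eq.flow} and \eqref{eq.total} by $q$, and apply Lemmas~\ref{l.run} and~\ref{l.rigid}.
\end{proof}

\subsection{Addition is definable from the order}
An \emph{arrow} is a pair $(x,y)\in M^2$, and its \emph{vector} is $y-x$. We define addition by moving arrows without changing their vectors.

\begin{lem}\label{l.arrow}
Let $\sim$ be a reflexive and symmetric relation on arrows, such that related arrows have the same vector. Assume that there are an integer $L$ and a set $\mathcal V\subseteq M$, containing $0$, such that:
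\begin{enumerate}
\item[(i)] every element of $M$ is a sum of $L$ elements of $\mathcal V$;
\item[(ii)] for all $v\in\mathcal V$ and $x\in M$, the arrows $(0,v)$ and $(x,x+v)$ are joined by $L$ steps of $\sim$.
\end{enumerate}
Then addition is definable from $\sim$ and $\{0\}$, using only equality, conjunction and existential quantification.
\end{lem}
\begin{proof}
Consider the following condition on $(x,y,z)$. There are $y_0=0,y_1,\dots,y_L=y$ and $z_0=x,z_1,\dots,z_L=z$ such that, for each $i<L$, the arrows $(y_i,y_{i+1})$ and $(z_i,z_{i+1})$ are joined by $2L$ steps.

If the condition holds, summing the vectors gives $y=z-x$. Conversely, if $x+y=z$, let the $y_i$ be the partial sums of a decomposition of $y$ given by (i), and let $z_i=x+y_i$. By (ii), both arrows are joined to $(0,y_{i+1}-y_i)$ by $L$ steps.
\end{proof}

Call a relation \emph{simple} if it is definable in $\FO[M,\dv]$ with prefix $\exists^*\forall$. We use Lemma~\ref{l.closure} freely. The set $\{0\}$ is simple, being defined by $\forall t\;x\dv t$.

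\begin{prop}\label{p.add}
Let $\beta=p/q$. The relations $y=x+1$ and $x+y=z$ are simple.
\end{prop}
\begin{proof}
We first define the successor, then a family of parallelograms, and finally apply Lemma~\ref{l.arrow}.

\begin{claim}
The relation $y=x+1$ is simple.
\end{claim}
The number $p-1$ is rigid, so $[0,p-1]$ is a chain with $p$ elements. Conversely, let $[0,w]$ be a chain with $p$ elements. Only one atom $a$ lies below $w$, so the interval consists of multiples of $a$, and $w=(p-1)a$. If $a\ne1$, then $1\dv qa\dv w$ by \eqref{eq.cascade}, which gives a second atom below $w$. Hence $w=p-1$.

By translation, $y=x+1$ holds if and only if there is a strictly increasing chain $z_0,\dots,z_{p-1}$ with $z_0=x$ and $z_1=y$, such that
\[
\forall t\;\Big(z_0\dv t\dv z_{p-1}\to\bigvee_{i<p}t=z_i\Big).
\]
This proves the claim.

\smallskip

Let $\Pi(x,y,x',y')$ be the conjunction of $x\dv y\dv y'$, of $x\dv x'\dv y'$, of $x+p\ndv y'$, and of
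\[
\forall t\;\big((x\dv t\dv y\wedge t\dv x')\to t=x\big)\wedge\big((y\dv t\dv y'\wedge x'\dv t)\to t=y'\big).
\]
The relation $\Pi$ is simple, because $x+p$ is obtained by applying the successor $p$ times.

\begin{claim}\label{c.par}
If $\Pi(x,y,x',y')$ holds, then $y-x=y'-x'$. If $u$ and $v$ are $1$-sparse with no common exponent, then $\Pi(x,x+v,x+u,x+u+v)$ holds for every $x\in M$.
\end{claim}
By Lemma~\ref{l.rigid}, $\Pi$ says that $y'-x$ is rigid, and that $y$ and $x'$ are complements in the lattice $[x,y']$. This lattice is a product of chains. So the factorisations of $y-x$ and $x'-x$ have coefficientwise minimum $0$, and their coefficientwise maximum is the factorisation of $y'-x$. Hence $(y-x)+(x'-x)=y'-x$. The second assertion holds because $u+v$ is rigid. This proves the claim.

\smallskip

Let $\sim$ be the reflexive and symmetric closure of the relation that links $(x,y)$ to $(x',y')$ when $\Pi(x,y,x',y')$ holds, or when $x'=x+1$ and $y'=y+1$. It is simple and it preserves vectors. Let $\mathcal V$ be the set of the $1$-sparse numbers whose exponents all have the same parity. Every element of $M$ has an expansion over $A_p$, so it is a sum of $2(p-1)$ elements of $\mathcal V$. This gives (i).

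For (ii), let the exponents of $v\in\mathcal V$ have parity $\rho$. Choose integers $\lambda,\mu$ with $\lambda q+\mu p=1$. For $i\ge1$,
\[
\beta^i=\lambda p\,\beta^{i-1}+\mu q\,\beta^{i+1}.
\]
In the expansion of $x$, apply this identity to every term whose exponent is positive and has parity $\rho$. We obtain
\[
x=a+\sum_{i\not\equiv\rho\ (\mathrm{mod}\ 2)}c_i\beta^i,
\]
where $0\le a<p$, and the $c_i$ are integers with $|c_i|\le C=p(1+|\lambda|p+|\mu|q)$. Separating the signs gives
\[
x+u'_1+\dots+u'_C=a+u_1+\dots+u_C,
\]
where the $u_j$ and $u'_j$ are $1$-sparse and have no exponent of parity $\rho$.

Start from $(0,v)$. Translate it $a$ times by $1$, then by $u_1,\dots,u_C$, then by $-u'_1,\dots,-u'_C$. All the arrows met lie in $M^2$, and each move is a step of $\sim$ by Claim~\ref{c.par}. We reach $(x,x+v)$ in at most $p+2C$ steps. Lemma~\ref{l.arrow} now shows that addition is simple.
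\end{proof}

\subsection{Every $p/q$-recognisable set is definable from the order}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Proposition~\ref{p.add}, every linear equation with coefficients and constant terms in $\N$ defines a simple relation, and so does $p\ndv Y$. Proposition~\ref{p.system} thus shows that (a) implies (d). Clearly (d) implies (c). Next, (c) implies (b), since $x\dv y$ is equivalent to $\exists z\;x+z=y$. Finally, (b) implies (a) by Theorem~\ref{t.mar}.
\end{proof}

\section{The number of quantifiers}

This section proves Theorem~\ref{t.quant}; here $\beta=p/q$. The constant $1$ of $\Npq$ corresponds to the element $q$ of $M$. The elements $1$ and $q$ of $M$ determine each other by a linear equation, so it does not matter which one is named.

\subsection{Upper bounds}
Theorem~\ref{t.main} gives $u(\dv)\le1$. Proposition~\ref{p.system} gives $u(+,1)\le1$, since $p\ndv Y$ is equivalent to $\forall t\;p+t\ne Y$.

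The element $1$ of $M$ is the only solution $e$ of
\[
\forall s\,\forall t\;\big((e=s+t\to(s=e\vee t=e))\wedge ps\ne qe\big).
\]
Indeed, the first conjunct says that $e$ is $0$ or an atom, and the second says that $e\notin\beta M$. Hence $u(+)\le2$.

In $\Npq$, the equation $\Vpq(z)=qz$ holds exactly for $0$ and for the numbers $\beta^n/q$. So, in $M$, it says that $z$ is $0$ or a power of $\beta$. In Proposition~\ref{p.system}, replace $p\ndv Y$ by this condition on $z=\sum_sz_s$. The solutions given by Lemma~\ref{l.run}(a) satisfy it.

Conversely, assume that it holds, and put $T=\sum_\pi y_\pi$. Summing \eqref{eq.flow} gives $1+\beta T=z+T$. Thus $z\ne0$, so $z=\beta^n$ for some $n$. It follows that $Y=1+\beta T=1+\beta+\dots+\beta^n$, which is rigid. Lemma~\ref{l.run}(b) applies, and therefore $u(+,1,\Vpq)=0$.

\subsection{Lower bounds}
The set $\{1\}$ and the set of the powers of $\beta$ are recognisable. The next two propositions thus give the lower bounds on $u$.

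\begin{prop}
The set of the powers of $\beta$ has no existential definition with parameters, either in $\FO[M,\dv]$ or in $\FO[M,+]$.
\end{prop}
\begin{proof}
\emph{The order.} We first show that, for fixed $t\in\Z[1/q]$ and large $n$,
\begin{equation}\label{eq.top}
\beta^n+t\in M\implies t\in M .
\end{equation}
For large $n$, the number $q^{n-1}(\beta^n+t)$ is not an integer, and $\beta^n+t<\beta^{n+1}$. So every factorisation of $\beta^n+t$ has degree exactly $n$. Subtracting $X^n$ gives a factorisation of $t$.

Suppose that an existential formula defines the powers of $\beta$. Let $a$ be a power larger than all the parameters. Let $F$ be a finite set containing $a$, the parameters, and witnesses for $a$. For large $n$, put $\psi(x)=x+\beta^n$ if $a\dv x$, and $\psi(x)=x$ otherwise.

For $x,y\in F$, we have $x\dv y$ if and only if $\psi(x)\dv\psi(y)$. This is clear if $\psi$ moves both elements or neither. If it moves only $x$, both relations are false. If it moves only $y$, apply \eqref{eq.top} to $t=y-x$. Thus $\psi$ is an order embedding of $F$ that fixes the parameters. So the formula holds at $a+\beta^n$, which is not an atom, a contradiction.

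\emph{Addition.} An existential formula is a finite disjunction of projections of systems of linear equations and disequations. If it defines an infinite set, then one of these systems has solutions in $M^k$ with infinitely many values of the free variable.

The natural order on $M$ is a well-order. By Dickson's lemma, two of these solutions satisfy $\bar y\le\bar y'$ coordinatewise and differ in the free variable. Let $\bar v\in\N^k$ be a positive multiple of $\bar y'-\bar y$. For $n\in\N$, the tuple $\bar y+n\bar v$ lies in $M^k$ and satisfies the equations. Each disequation holds at $n=0$, so it fails for at most one $n$. The defined set therefore contains an infinite arithmetic progression, which the powers of $\beta$ do not.
\end{proof}

\begin{prop}
The set $\{1\}$ is not definable in $\FO[M,+]$ with prefix $\exists^*\forall$.
\end{prop}
\begin{proof}
Suppose that $\forall z\;\varphi(1,\bar y,z)$ holds in $M$, where $\varphi$ is a Boolean combination of homogeneous linear equations. Evaluate $\varphi$ in $\Q$, and let $E=\{t\in\Q\mid\neg\varphi(1,\bar y,t)\}$. This set is finite or cofinite, and it is disjoint from $M$, so it is finite.

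By homogeneity, for $\lambda\ne0$, the formula $\varphi(\lambda,\lambda\bar y,z)$ fails exactly when $z\in\lambda E$. It thus suffices to find $\lambda\in M$ with $\lambda>1$ and $\lambda E\cap M=\emptyset$. The formula $\exists\bar y\,\forall z\;\varphi$ will then hold at $\lambda$ as well as at $1$.

Let $B$ be the product of the primes that divide the denominator of some element of $E$ but do not divide $pq$. Take $\lambda=B+\beta^n$ with $n$ large, and let $t\in E$.

If $t\notin\Z[1/q]$, some prime $\ell\nmid q$ divides the denominator of $t$. Exactly one of $B$ and $p$ is divisible by $\ell$, so $\lambda$ is an $\ell$-adic unit. Hence $\lambda t\notin\Z[1/q]$, and $\lambda t\notin M$.

Now let $t\in\Z[1/q]$, and suppose that $\lambda t\in M$. Write $\lambda t=w+\beta^nv$, where $w$ is the value of a word of length $n$ and $v\in M$. Then
\[
v-t=\frac{q^n(Bt-w)}{p^n}.
\]
The left-hand side is in $\Z[1/q]$. For large $n$, the right-hand side is in $\Z[1/p]$ and is less than $1$. So $v-t$ is a nonpositive integer, whence $t\in v+\N\subseteq M$. This contradicts $t\in E$.
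\end{proof}

Finally, up to equivalence, $\FO[M,\dv]$ has only finitely many formulas with one free variable and a given number of quantifiers. There are infinitely many recognisable subsets of $M$. This completes the proof of Theorem~\ref{t.quant}.

\section{Other bases}\label{s.other}

This section proves Theorem~\ref{t.all}, whose hypothesis we assume throughout. The set $M$ of that statement is closed under addition and contains the powers of $\beta$, so it equals $\N[\beta]$. A subset of $M^d$ is \emph{recognisable} if the $d$-tape words over $\{0,\dots,c\}$ whose value lies in it form a regular language.

\subsection{Every definable set is recognisable}
An \emph{identity} is an equality $b=g(\beta)$, where $b$ is a positive integer, $g\in\N[X]$ and $g(0)=0$. We obtain one from an expansion of $c+1$ by subtracting its last digit. In particular, $\beta$ is algebraic. Let $P\in\Z[X]$ be its primitive minimal polynomial, and let $D=\deg P$.

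Conversely, any $\beta>1$ that satisfies an identity meets the hypothesis of Theorem~\ref{t.all} with $c=b-1$. Indeed, replacing $b\beta^i$ by $\beta^ig(\beta)$ lowers the sum of the digits.

Let $h$ be the greatest common divisor of all the exponents that occur in identities. The following lemma is close to a result of Boyd \cite{Boy}.

\begin{lem}\label{l.conj}
\leavevmode
\begin{enumerate}
\item[(a)] Every conjugate $\gamma$ of $\beta$ satisfies $|\gamma|\ge\beta$.
\item[(b)] If $h=1$, then some identity has exponents with greatest common divisor $1$, and $|\gamma|>\beta$ for every conjugate $\gamma\ne\beta$.
\item[(c)] The degree of $\beta$ over $\Q(\beta^h)$ is $h$. In particular, $e^{2i\pi/h}\beta$ is a conjugate of $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Sums and products of identities are identities. So any finitely many exponents that occur in identities occur in a single one, and all large multiples of $h$ occur.

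From $g(\beta)=g(\gamma)\le g(|\gamma|)$ we get (a). If $|\gamma|=\beta$, equality in the triangle inequality gives $\gamma^i=\beta^i$ for every exponent $i$ of $g$. This yields (b).

For (c), let $k\le h$ be the degree of $\beta$ over $\Q(\beta^h)$. The corresponding minimal polynomial divides $X^h-\beta^h$. Its constant term is real and has modulus $\beta^k$, so $\beta^k\in\Q(\beta^h)$.

Choose an identity in which $D$ consecutive multiples of $h$ occur. The corresponding powers of $\beta$ span $\Q(\beta^h)$ over $\Q$. So a positive multiple of $\beta^k$ is an integer combination of these powers. Add this relation to a large multiple of the chosen identity. We obtain an identity in which $k$ occurs, unless $k$ is already one of the chosen multiples of $h$. In both cases $h$ divides $k$, so $k=h$.
\end{proof}

The next lemma is a standard fact about bases with no conjugate of modulus $1$ (see \cite{BF}). Its proof is short in our situation.

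\begin{lem}\label{l.zero}
Over any finite set of integer digits, the words of value $0$ form a regular language.
\end{lem}
\begin{proof}
A word has value $0$ if and only if its polynomial $f$ equals $PH$ for some $H\in\Z[X]$. By Lemma~\ref{l.conj}(a), $P$ has no zero in the closed unit disc. So the coefficients of the power series $1/P$ are absolutely summable, and those of $H=f/P$ are bounded in terms of the digit set. A nondeterministic automaton guesses them, stores the last $D$, and checks that $f=PH$.
\end{proof}

It follows that equality and addition are recognisable, that the values of the words of a regular language form a recognisable set, and that recognisability does not depend on the choice of $c$. Recognisable sets are closed under Boolean operations and projection, by the usual constructions \cite{BHMV}. Hence every set definable with parameters in $\FO[M,+]$ is recognisable.

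\subsection{Condition (a) is necessary}
Conditions (c) and (d) of Theorem~\ref{t.all} each imply (b). We show that (b) fails when (a) fails.

If $\beta\in\N$, then $M=\N$. The powers of $\beta$ form a recognisable set that is not ultimately periodic, hence not definable in Presburger arithmetic.

If another conjugate has modulus $\beta$, then $h\ge2$ by Lemma~\ref{l.conj}(b). By Lemma~\ref{l.conj}(c), the monoid $M$ is the direct product of $M_0=\N[\beta^h]$ and $M_1=\beta M_0+\dots+\beta^{h-1}M_0$. By the Feferman--Vaught theorem \cite{FV}, a subset of $M_0\times M_1$ that is definable with parameters is a finite union of rectangles. The infinite recognisable set $\{\beta^{hn}+\beta^{hn+1}\mid n\in\N\}$ contains no rectangle with more than one element, so it is not definable.

\subsection{Sparse numbers are rigid}
From now on we assume condition (a), so $h=1$. If $D=1$, conditions (c) and (d) follow from Theorems~\ref{t.main} and~\ref{t.quant}. We therefore assume $D\ge2$, and fix a conjugate $\gamma$ with $|\gamma|>\beta$.

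Put $\eta=(1-\beta^{-K})^{-1}$, which tends to $1$ as $K$ grows. A nonzero $K$-sparse number $x$ with top exponent $n$ satisfies
\begin{equation}\label{eq.size}
\beta^n\le x<\eta\beta^n .
\end{equation}

\begin{lem}\label{l.sparse}
\leavevmode
\begin{enumerate}
\item[(a)] For all large $K$, every $K$-sparse number is rigid. In particular, the atoms are the powers of $\beta$.
\item[(b)] If $\beta^i+\beta^j=\beta^k+\beta^l$, then $\{i,j\}=\{k,l\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take $K$ so large that $\eta<\beta$ and $\eta\beta/|\gamma|<2-\eta$. Let $f$ be the sparse factorisation of $x\ne0$, let $n$ be its degree, and let $g$ be any factorisation of $x$. By \eqref{eq.size}, $\deg g\le n$. If $\deg g<n$, then
\[
(2-\eta)|\gamma|^n\le|f(\gamma)|=|g(\gamma)|\le(|\gamma|/\beta)^{n-1}g(\beta)<\eta\beta|\gamma|^{n-1},
\]
a contradiction. So we may subtract $X^n$ from both $f$ and $g$, and conclude by induction.

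(b) Otherwise $X^i+X^j-X^k-X^l$ is a nonzero multiple of $P$ in $\Z[X]$. Its lowest nonzero coefficient is not $\pm1$, because all the roots of $P$ have modulus greater than $1$, which gives $|P(0)|>1$. It is not $\pm2$ either, because $2\beta^n$ is smaller than any sum of two higher powers.
\end{proof}

\subsection{Every recognisable set is definable from addition}
The new difficulty is that multiplication by $\beta$ is no longer given by a linear equation. For $m\ge D$, an \emph{$m$-orbit} is a tuple $(t_0,\dots,t_m)\in M^{m+1}$ such that
\[
\sum_{j=0}^DP_j\,t_{i+j}=0\qquad(0\le i\le m-D).
\]
This condition is quantifier-free in $\FO[M,+]$. It says that the $t_i$ satisfy every rational linear relation that holds between $1,\beta,\dots,\beta^m$. For instance, $(x,\beta x,\dots,\beta^mx)$ is an $m$-orbit. Put $\theta=\beta^{1/3}$.

\begin{lem}\label{l.orbit}
For every $k$, there is $m\ge\max(k,D)$ such that every $m$-orbit satisfies $\theta^{-1}\beta^jt_0\le t_j\le\theta\beta^jt_0$ for all $j\le k$.
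\end{lem}
\begin{proof}
Take an identity $b=\sum_{j=1}^\nu g_j\beta^j$, with $g_\nu>0$, whose exponents have greatest common divisor $1$. The nonnegative numbers $\tau_i=\beta^{-i}t_i$ satisfy
\[
\tau_i=\sum_{j=1}^\nu\frac{g_j\beta^j}{b}\,\tau_{i+j}\qquad(0\le i\le m-\nu).
\]
The companion matrix of this backward recurrence is stochastic, irreducible and aperiodic. By the Perron--Frobenius theorem, the rows of its powers converge to one positive vector $\omega$.

Hence, for large $m$, each of $\tau_0,\dots,\tau_k$ is a linear combination of $\tau_{m-\nu+1},\dots,\tau_m$ whose coefficients are within a factor $\theta^{1/2}$ of those of $\omega$. The inequalities follow.
\end{proof}

\begin{prop}\label{p.gen-add}
Every recognisable set is definable in $\FO[M,+]$ with prefix $\exists^*\forall^*$.
\end{prop}
\begin{proof}
Let $m$ be given by Lemma~\ref{l.orbit} for $k=D$. We then choose $K$ large in terms of $\beta$ and $m$. In particular, we require that Lemma~\ref{l.sparse}(a) holds and that $\eta\le\theta$. Since $\eta\theta<\beta$, \eqref{eq.size} gives the following.
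\begin{quote}
$(*)$ If $x$ and $y$ are nonzero $K$-sparse numbers and $\theta^{-1}\beta^j\le y/x\le\theta\beta^j$, then the top exponent of $y$ is that of $x$ plus $j$.
\end{quote}

\begin{claim}
The set of the $K$-sparse numbers has a universal definition.
\end{claim}
Let $m'$ be given by Lemma~\ref{l.orbit} for $k=K$. We show that $x$ is $K$-sparse if and only if no $m'$-orbit with $t_0\ne0$ satisfies $t_0+t_j\dv x$ for some $0\le j<K$. This condition is universal.

If $x$ is not $K$-sparse, then $\beta^n+\beta^{n+j}\dv x$ for some $n$ and some $0\le j<K$, and we take $t_i=\beta^{n+i}$. Now let $x$ be $K$-sparse, hence rigid, and suppose that such an orbit exists. Then $t_0$ and $t_j$ are sums over disjoint nonempty sets of exponents of $x$. Their top exponents differ by at least $K$, which contradicts $(*)$.

\begin{claim}
If all the entries of an $m$-orbit are $K$-sparse, then $t_i=\beta^it_0$ for all $i\le m$.
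\end{claim}
We use induction on the number of terms of $t_0$. If $t_0=0$, then $t_0=\dots=t_D=0$ by Lemma~\ref{l.orbit}, so the whole orbit is zero.

Otherwise, let $n$ be the top exponent of $t_0$. For $j<D$, the top exponent of $t_j$ is $n+j$ by $(*)$, so $|t_j-\beta^{n+j}|\le(\eta-1)\beta^{n+j}$. Each $\beta^i$ is a fixed rational combination of $1,\dots,\beta^{D-1}$, and $t_i$ is the same combination of $t_0,\dots,t_{D-1}$. Hence
\[
|t_i-\beta^{n+i}|\le C(\eta-1)\beta^{n+i}\qquad(0\le i\le m),
\]
where $C$ depends only on $\beta$ and $m$. Our last requirement on $K$ is that $C(\eta-1)\le1-\theta^{-1}$. Then $(*)$, applied to $\beta^n$ and $t_i$, shows that $t_i$ has top exponent $n+i$ for every $i\le m$. So $(t_i-\beta^{n+i})_{i\le m}$ is an $m$-orbit with $K$-sparse entries, and the induction hypothesis applies.

\smallskip

By the two claims, the relation ``$x$ is $K$-sparse and $y=\beta x$'' is definable with prefix $\exists^*\forall^*$.

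The set $\{1\}$ has a universal definition: $e$ is $0$ or an atom, and no $m$-orbit has $t_1=e$. Indeed, there is such an orbit whenever $e\in\beta M$, whereas $t_1=1$ would force $0<t_0\le\theta/\beta<1$.

Let $S$ be recognisable. Its automaton accepts words with any number of leading zeros. By Lemma~\ref{l.run}, $\bar x\in S$ if and only if the system \eqref{eq.flow}--\eqref{eq.total} has a solution in which $Y$ and all the $y_\pi$ are $K$-sparse. This system is linear over $\N$ in $1$, $\bar x$, $Y$, the $z_s$, and the numbers $\beta^jy_\pi$ with $j\le K$. The latter are obtained by iterating the relation just defined.
\end{proof}

\subsection{Every recognisable set is definable from the order}
We need a substitute for the B\'ezout identity used in Proposition~\ref{p.add}.

\begin{lem}\label{l.bezout}
For every $k$, the number $1$ is an integer combination of the powers $\beta^j$ with $j\in\Z$ and $|j|\ge k$.
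\end{lem}
\begin{proof}
Let $H$ be the additive subgroup of $G=\Z[\beta,\beta^{-1}]$ generated by these powers. The group $G/H$ is finitely generated. For each prime $\ell$, the ring $G/\ell G$ is a quotient of $\mathbb F_\ell[X,X^{-1}]/(P)$, which is finite because $P$ is primitive. The image of $\beta$ is therefore a unit of finite order, so $H$ maps onto $G/\ell G$. Thus $G/H$ is divisible by every prime. Being finitely generated, it is trivial.
\end{proof}

\begin{prop}\label{p.gen-order}
Addition is definable in $\FO[M,\dv]$.
\end{prop}
\begin{proof}
Fix $K$ as in Lemma~\ref{l.sparse}(a). Write $x\lessdot y$ if $y$ covers $x$, that is, if $y-x$ is an atom. Let $\sim$ be the reflexive and symmetric closure of the relation that links $(x,y)$ to $(x',y')$ in the following two cases.
\begin{enumerate}
\item[(1)] $x\lessdot y\lessdot y'$ and $x\lessdot x'\lessdot y'$, and every $t$ with $x\lessdot t\lessdot y'$ equals $y$ or $x'$.
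\item[(2)] $[x,y']$ is a Boolean lattice in which $y$ and $x'$ are complements.
\end{enumerate}
Both conditions are first-order.

\begin{claim}
The relation $\sim$ preserves vectors. Moreover, $(x,x+v)\sim(x+u,x+u+v)$ for all $x\in M$, whenever $u$ and $v$ are atoms, or $u,v\in M$ and $u+v$ is $K$-sparse.
\end{claim}
If $y'-x=a+b$ for two atoms $a,b$, then by Lemma~\ref{l.sparse}(b) the elements $t$ with $x\lessdot t\lessdot y'$ are exactly $x+a$ and $x+b$. So (1) preserves vectors, and it applies whenever $u$ and $v$ are atoms.

For (2), we may assume $x=0$ by translation. No atom $a$ satisfies $2a\dv y'$. Otherwise $2a$ would have rank $2$ in the Boolean lattice and would cover a second atom, against Lemma~\ref{l.sparse}(b). So a factorisation of any $t\dv y'$ consists of distinct atoms. Its partial sums form a maximal chain of $[0,t]$, so it uses all the atoms below $t$. Thus each element of the lattice is the sum of the atoms below it, and complements add up to $y'$.

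Finally, if $u+v$ is $K$-sparse, it is rigid, and $u$ and $v$ are complements in the Boolean lattice $[0,u+v]$. This proves the claim.

\smallskip

By Lemma~\ref{l.bezout}, there are $J\ge2K$ and integers $b_j$ such that
\begin{equation}\label{eq.bezout}
1=\sum_{2K\le|j|\le J}b_j\beta^j .
\end{equation}
Put $R=J+2K$. Let $\mathcal V$ consist of the atoms $\beta^n$ with $n<J+K$, and of the sums of distinct powers whose exponents are at least $J+K$ and are all congruent modulo $R$. Since digits are at most $c$, condition (i) of Lemma~\ref{l.arrow} holds. We check (ii). Below, ``bounded'' means independently of $x$ and $v$.

Let $v=\beta^n$ with $n<J+K$. Any $x\in M$ is a sum of a bounded number of atoms and of a bounded number of $K$-sparse numbers whose exponents are at least $J+2K$. By the claim, translating an arrow of vector $v$ by any of these summands takes one step.

Now let the exponents of $v$ be at least $J+K$ and lie in $\rho+R\Z$. Call an exponent \emph{far} if it is less than $J$, or at distance at least $K$ from $\rho+R\Z$. A far exponent is at distance at least $K$ from every exponent of $v$.

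If $i$ is not far, then $i\ge J$ and $|i-n|<K$ for some $n\in\rho+R\Z$. For $2K\le|j|\le J$, we then have $i+j\ge0$ and $K<|i+j-n|<R-K$. So $i+j$ is far. Applying \eqref{eq.bezout} to the terms of an expansion of $x$ whose exponents are not far, we write $x$ as a combination of powers with far exponents and bounded integer coefficients.

Split this combination by sign, by size of the coefficients, and by exponent modulo $K$. We obtain $x=\sum u_j-\sum u'_j$, with a bounded number of terms in $M$, where each $u_j+v$ and each $u'_j+v$ is $K$-sparse. Translate $(0,v)$ by all the $u_j$, and then by all the $-u'_j$. The arrows stay in $M^2$, and we reach $(x,x+v)$ in a bounded number of steps. Lemma~\ref{l.arrow} concludes the proof.
\end{proof}

Propositions~\ref{p.gen-add} and~\ref{p.gen-order} show that (a) implies (c) and (d). This completes the proof of Theorem~\ref{t.all}.

\section{Two relations beyond the reach of automata}\label{s.notable}

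We return to $\beta=p/q$.

\subsection{Natural order}

\begin{prop}
The first-order theories of $(\Npq,+,<)$ and of $(\Npq,\dv,<)$ are undecidable.
\end{prop}
\begin{proof}
By Theorem~\ref{t.main}, it suffices to treat $(M,+,<)$. Let $W_n$ be the set of the values of the words of length $n+1$ over $A_p$, and let $\delta_n>0$ be the least distance between two of its elements. The sequence $(\delta_n)$ is nonincreasing. It tends to $0$, because $W_n$ has $p^{n+1}$ elements, all of size $O(\beta^n)$.

Let $F(j)$ be the least $k\ge j$ such that $\beta^jW_{k-j}$ contains two numbers $x,y$ with $x<y<x+1$. Then $F(j)-j$ is the least $n$ such that $\delta_n<\beta^{-j}$. So $F$ is strictly increasing, and $F(j)-j$ is unbounded.

The set $\{(\beta^j,\beta^k,x)\mid j\le k,\ x\in\beta^jW_{k-j}\}$ is recognisable. By Theorem~\ref{t.main}, the map $\beta^j\mapsto\beta^{F(j)}$ is thus definable in $(M,+,<)$. Let the atoms stand for positions and the $1$-sparse numbers for finite sets of positions, with $\dv$ as membership. This interprets the weak monadic second-order theory of $(\N,<,F)$.

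That theory is undecidable, by results that go back to Elgot and Rabin \cite{ER} and Thomas \cite{Tho}. Here is a direct argument. For $a<b\le F(a)$ and $m\ge0$, view the sets $F^i(\{a,\dots,b-1\})$, $0\le i\le m$, as the rows of a grid. Each row lies entirely before the next one.

The grid is definable from $a$, $b$ and $F^m(a)$. It is the least set that contains $\{a,\dots,b-1\}$, and contains $F(j)$ whenever it contains some $j<F^m(a)$. Its first column is definable in the same way. Vertical adjacency is given by $F$, and horizontal adjacency by the order. Grids of all sizes arise, since $F(a)-a$ is unbounded. So a sentence can assert that some grid carries a halting computation of a given Turing machine.
\end{proof}

\subsection{Equivalence modulo $n$}\label{s.mod}
Here we work in $\Npq$. Let $n\ge1$, and let $f\colon\Npq\to\Npq$ be any function such that $f(x/y)=xy^{-1}\bmod n$ whenever $y$ is coprime with $n$. Marsault conjectured that $f$ is $p/q$-recognisable if and only if $n$ is coprime with $q$. He proved that $f$ is recognisable when $n$ is coprime with $q$, and that it is not when $q$ divides $n$ \cite{Mar}.

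If $f$ is recognisable, then so is $f^{-1}(0)$, whose intersection with $\N$ is $n\N$. The conjecture therefore follows from the next statement.

\begin{prop}
If $n$ is not coprime with $q$, then no $p/q$-recognisable set $S$ satisfies $S\cap\N=n\N$.
\end{prop}
\begin{proof}
Let $\ell$ be a prime dividing both $n$ and $q$. Write $q=q_1q_2$, where $q_1$ is a power of $\ell$ and $\ell\nmid q_2$. Suppose that a left-to-right automaton with $m$ states recognises $S$. Choose $k$ such that $0,\dots,n-1$ all have expansions of length $k$.

For $k\le i\le k+m$, let $u_i$ be an expansion of the integer $q_1^iq_2^{k+m}$. Two of these words, say $u_i$ and $u_j$ with $i<j$, lead to the same state. Put $a=p^iq_2^{k+m-i}$, which is not divisible by $\ell$. For every word $w$ of length $i$,
\[
\val(u_iw)=a+\val(w)\qquad\text{and}\qquad\val(u_jw)=q_1^{j-i}a+\val(w).
\]
Choose $w$ such that $\val(w)\in\{0,\dots,n-1\}$ and $\val(u_jw)\in n\N$. Then $\ell$ divides $\val(w)$, so $\val(u_iw)$ is an integer that is not divisible by $\ell$. The automaton thus accepts $u_jw$ and rejects $u_iw$, a contradiction.
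\end{proof}

\section{Conclusion and future work}

In a rational base, the set of the representable numbers has so much structure that its divisibility order alone encodes all finite automata. Among the real bases whose expansions are closed under addition, the only exceptions are the integers and the bases for which this set splits as a direct product along the exponents modulo some $h\ge2$.

One point is left open. For an irrational base that satisfies the conditions of Theorem~\ref{t.all}, we obtain the prefix $\exists^*\forall^*$ with addition, but our definition of addition from $\dv$ uses more alternations. We do not know whether $\exists^*\forall$, or even $\exists^*\forall^*$, suffices in $\FO[M,\dv]$ for these bases. The rational case rests on Lemma~\ref{l.rigid}, which tests rigidity by a single comparison with a constant, and we have no analogue of it in higher degree.

\end{document}
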